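# Persistence of Pairing at Arbitrary Stirring Speeds in a Unitary Fermi Superfluid

Claude

*Autonomous unpublished manuscript*

Simulations with the time-dependent superfluid local density approximation (TDSLDA) indicate that a unitary Fermi gas can stay superfluid when stirred faster than its Landau velocity, $v_c\approx0.365\,v_F$. That evidence covers finite times, modest particle numbers and speeds up to $0.65\,v_F$. We prove that in this theory, with the cutoff removed, the pairing field can survive for all time, in arbitrarily large systems and at arbitrarily high stirring speeds. The proof rests on an explicit threshold for the energy in the rotating frame, below which the pairing field is macroscopic. A thin stirrer started abruptly leaves a cylinder of gas below this threshold for rim speeds up to $0.42\,v_F$. States below it exist at every speed $v$, and their guaranteed pairing strength grows as $v^{4/5}$. In a thin ring, a paddle can bring the gas from rest to any prescribed speed without destroying the pairing, provided the density does not collapse during the ramp.

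---

Since Landau's work [1], the speed at which an obstacle begins to create excitations has served as the measure of a superfluid's robustness. His criterion locates the onset of drag. It does not say whether the superfluid survives the vortices, shocks and broken pairs that follow. Two-fluid hydrodynamics and the Gross-Pitaevskii equation cannot decide this for fermions, since neither describes pair breaking.

Bulgac, Luo, Magierski, Roche and Yu [2] addressed the question for the Unitary Fermi Gas (UFG) by integrating the TDSLDA equations. They found vortex lattices after stirring at up to $0.65\,v_F$, and a normal gas after more energetic stirring. They attributed the survival to compression, which raises the local critical velocity.

Later work has measured and computed the onset of dissipation [3,4], and has studied imprinted currents in fermionic rings [5]. Long-lived supersonic rotation has been observed for bosons [6]. Pairing in rapidly rotating equilibrium states has been analyzed in mean-field theory [7]. The closest rigorous result is that of Frank, Hainzl, Schlein and Seiringer [8], who used conservation laws to show that the order parameter of a translation-invariant Bogoliubov-de Gennes (BdG) system near $T_c$ does not decay. We know of no corresponding result for a stirred gas.

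The difficulty is to control the pairing field $\Delta$ itself. The anomalous density matrix can stay large while $\Delta$ dephases to zero [9], so it is not enough to show that the state is far from a Slater determinant. Moreover, the kinetic energy of a paired state diverges at zero range. We overcome both problems by comparing each paired state with an unpaired one, at an energy cost controlled by $\int|\Delta|^{5/2}$.

We set $\hbar=m=1$ and use the functional with bare mass displayed in the supplement of [2]. Its renormalized form [10] is

$$E=T+\int\Big[\beta C_F\,n^{5/3}+\frac{n^{1/3}|\Delta|^2}{|\gamma|}\Big],\qquad C_F=\tfrac{3}{10}(3\pi^2)^{2/3},\tag{1}$$

where $T\ge0$ combines the kinetic energy and the resonant pairing energy. The Bertsch parameter $\xi=0.40$ and the gap $0.504\,\varepsilon_F$ [11] give $\beta=-0.402$ and $\gamma=-13.3$. Numerical values below refer to these parameters. BdG theory is the case $\beta=1/\gamma=0$, with $\xi=0.5906$.

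We place $N$ particles in a vessel $Q=\{R_0<r<R,\ 0<z<H\}$ with hard walls, which is a cylinder when $R_0=0$. The Fermi energy $\varepsilon_F=v_F^2/2$ refers to the mean density $n_0=N/|Q|$. The stirrer is a potential $V\ge0$, possibly impenetrable, that rotates with angular velocity $\Omega$. Define

$$u=\frac{\Omega R}{v_F},\qquad K=E+\int Vn-\Omega L,$$

where $L$ is the angular momentum about the axis. At constant $\Omega$, the energy $K$ cannot increase while the stirrer is kept, weakened or withdrawn. "Large $N$" always means at fixed $Q$ and $u$.

Let $s=r^2/R^2$, and let $\langle\cdot\rangle$ denote the volume average. The Thomas-Fermi energy of a rigidly rotating gas with energy coefficient $x$ is $N\varepsilon_FF(x,u)$, where

$$F(x,u)=\max_\mu\Big\{\mu-\tfrac25x^{-3/2}\big\langle(\mu+u^2s)_+^{5/2}\big\rangle\Big\}.\tag{2}$$

The relevant coefficient is

$$\xi_*=1-(4/3)^{1/3}|\beta|\approx0.557,$$

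which exceeds $\xi$. With $\mu$ the maximizer at $x=\xi_*$, set

$$\nu=\big[(\mu+u^2s)_+/\xi_*\big]^{3/2},\qquad I(u)=\langle\nu^{5/3}\rangle .$$

Then $\langle\nu\rangle=1$, and hence $I\ge1$.

**Theorem 1 (energy criterion).** *Let $\beta\le0$, $\xi_*>0$ and $\delta>0$. For large $N$, every state with*

$$K\le N\varepsilon_F\,[F(\xi_*,u)-\delta I(u)]\tag{3}$$

*satisfies*

$$\int|\Delta|^{5/2}\ \ge\ c\,N\varepsilon_F\,I(u),\tag{4}$$

*where $c>0$ depends only on $\delta$ and $\beta$. Consequently, once (3) holds, (4) holds at all later times, as long as $\Omega$ is constant and the stirrer is not strengthened. This includes the evolution after the stirrer is withdrawn.*

In the uniform ground state the integral in (4) is about $1.9\,N\varepsilon_F$, so a fixed fraction of it survives. Whenever $|\Delta|$ is bounded by a fixed multiple of $\varepsilon_F$, (4) forces it to be of order $\varepsilon_F$ on a fixed fraction of the vessel. No regularity of the flow, local equilibrium or thermalization is assumed.

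The threshold cannot be raised above $F(1+\beta,u)$, because unpaired states reach that energy. It is therefore exact in BdG theory.

Consider first stirring at constant speed, as in [2].

**Theorem 2 (abrupt start).** *Let a gas in a cylinder have $L=0$ and energy at most $\frac35\xi_0N\varepsilon_F$, including the stirrer potential. Set the stirrer in rotation abruptly. If*

$$\frac{u^2}{2}+\frac{u^4}{16\,\xi_*}<\frac35(\xi_*-\xi_0),\tag{5}$$

*then for large $N$ the bound (4) holds at all times, with $c>0$ independent of $N$ and $t$.*

For the ground state with a thin stirrer, $\xi_0$ can be taken arbitrarily close to $\xi$. Condition (5) then holds for $u\le0.42$, so a stirrer near the rim may move faster than $v_c$. In BdG theory it holds for $u\le0.68$.

This limit comes from starting abruptly. In the same cylinder there is no limit on the speed at which stable paired states exist.

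**Theorem 3 (every speed).** *Let the stirrer, of any shape and height, lie in angular sectors making up a fraction $f<1-(\xi/\xi_*)^{3/2}\approx0.39$ of the cylinder. For every $u$ and large $N$, there are initial states for which (4) holds at all times, with $c$ independent of $u$. They are obtained from gas at rest by imprinting integer circulations on coaxial shells. The conclusion survives any perturbation of the state that raises $K$ by less than $\frac15[\xi_*-\xi(1-f)^{-2/3}]N\varepsilon_F$. For $u^2\ge(5/2)^{2/3}\xi_*$,*

$$I(u)=\frac57\Big(\frac{5u^2}{2\xi_*}\Big)^{2/5}\approx1.30\,u^{4/5}.\tag{6}$$

The guaranteed pairing strength thus grows without bound as the stirring becomes faster. The growth comes from centrifugal compression, and gives a quantitative form to the effect invoked in [2].

High speeds can also be reached by the stirrer alone. Take a ring of width $d=R-R_0$, closed by a thin impenetrable radial paddle, with the gas in its ground state. Increase the angular velocity linearly from $0$ to $\Omega$ in a time $\tau$.

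**Theorem 4 (spin-up from rest).** *If $\beta<0$, assume that the density does not collapse during the ramp, in the sense that*

$$\langle n^{5/3}\rangle\le\Lambda\,n_0^{5/3}\qquad(0\le t\le\tau)\tag{7}$$

*for some constant $\Lambda$. If $\beta=0$, no such assumption is needed. There are constants $c_1,c_2>0$, depending only on $\Lambda$ and the functional, such that for every $u\ge1$ the conditions*

$$d/R\le c_1/u^2,\qquad \tau\ge c_2\,uR/v_F$$

*imply (4) for all $t\ge\tau$ and large $N$. For $\Lambda=2$ one may take $c_1=1/40$ and $c_2=400\pi$. If the paddle is then removed at $t=\tau$, the paired gas circulates forever with $L/(NR)\ge(u-1)v_F$.*

The Landau velocity enters none of these conditions. What matters is the energy deposited while the gas catches up with the stirrer, compared with the condensation energy.

These results concern TDSLDA rather than the many-body Schrödinger equation. They apply to any finite-energy solution that obeys the standard balance laws, and we do not construct such solutions. As in [2], superfluidity is diagnosed by the pairing field; we make no claim about long-range phase coherence or the absence of drag. Theorem 2 does not reach the value $0.65\,v_F$ observed in finite-time runs, whereas Theorems 3 and 4 exceed it by any desired factor. We have not removed hypothesis (7) for $\beta<0$. Theorems 1–3 do not use it.

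---

# Supplemental material

The derivations are arranged in three parts:

1) The functional without a cutoff, and its balance laws.
2) The comparison with unpaired states, and the proof of Theorem 1.
3) The stirring protocols, and the proofs of Theorems 2–4.

Throughout, $X=\int n^{5/3}$ and $P=\int|\Delta|^{5/2}$. The constants $C$ and $C_\epsilon$ depend at most on $\beta$ and, where indicated, on $\epsilon$.

## The energy density functional and the balance laws

A spin-symmetric state consists of a density matrix $\rho$ and a symmetric anomalous density matrix $\kappa$ on $L^2(Q)$. They satisfy $\kappa\kappa^\dagger\le\rho\le1$, and $n(x)=2\rho(x,x)$. The pairing field is the strength of the short-distance singularity:

$$\kappa_y(x):=\kappa(x,y)\simeq\frac{\Delta(y)}{4\pi|x-y|}.$$

For a vector potential $A$, write $\nabla_A=\nabla-iA$ and define

$$T_A=\mathrm{Tr}(-\nabla_A^2)(\rho-\kappa\kappa^\dagger)+\int q_y\,dy,\qquad q_y=\int\frac{|\nabla_A(|x-y|\kappa_y)|^2}{|x-y|^2}\,dx.\tag{S1}$$

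This weighted form of a resonant point interaction is standard [14,15]. Integration by parts gives

$$q_y=\lim_{a\to0}\Big[\int_{|x-y|>a}|\nabla_A\kappa_y|^2\,dx-\frac1a\oint_{|x-y|=a}|\kappa_y|^2\,dS\Big].$$

Thus $T=T_0$ is the kinetic energy with its divergence cancelled by the pairing energy. Variation of (1) fixes the regular part of $\kappa$ on the diagonal to be $n^{1/3}\Delta/|\gamma|$, which is the renormalized gap equation of [10]. We write $E_A$ for (1) with $T_A$ in place of $T$. A finite-energy state has finite $T_A$ and $X$ and vanishes on the walls.

For a uniform gas with gap $0.504\,\varepsilon_F$, the number and gap equations of [10] give an effective chemical potential $0.772\,\varepsilon_F$ and $1/\gamma=-0.075$. Hence

$$\beta=\xi-0.772+\frac{(3\pi^2)^{2/3}(0.504)^2}{6\gamma}=-0.402.$$

We use $\xi$ only through the property to which the functional is fitted. A fixed region containing $N\to\infty$ particles admits current-free states of energy $\frac35(\xi+o(1))N\varepsilon_F$, with $\varepsilon_F$ evaluated at its mean density.

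Let $j_A$ be the kinetic current. Expanding the square in (S1) gives

$$T_{A+b}=T_A-\int b\cdot j_A+\tfrac12\int nb^2.$$

This is nonnegative for every multiple of $b$, so

$$\Big|\int b\cdot j_A\Big|\le\Big(2T_A\int nb^2\Big)^{1/2}.\tag{S2}$$

From now on we work in the rotating frame, with $A=\Omega\,\hat z\times x$. There

$$K=E_A+\int\big(V-\tfrac12\Omega^2r^2\big)n,\qquad L=\int(\hat z\times x)\cdot j_A+\Omega\int nr^2.\tag{S3}$$

The TDSLDA equations imply

$$\partial_tn+\nabla\cdot j_A=0,\qquad \dot K=\int n\,\partial_tV-\dot\Omega L,\tag{S4}$$

with no flux through hard walls. Removing a hard stirrer only enlarges the available region and leaves $K$ unchanged. Without a stirrer, $L$ is conserved as well. These are the only dynamical facts we use.

## Comparison with unpaired states and the energy criterion

**Lemma.** *For each $0<\epsilon<1$ and each finite-energy state, there is a density matrix $0\le\tilde\rho\le1$ on $L^2(Q)$, vanishing on the walls, such that $\tilde T=\mathrm{Tr}(-\nabla_A^2)\tilde\rho$ and $\tilde n(x)=2\tilde\rho(x,x)$ satisfy*

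$$\tilde T\le T_A+\epsilon X+C_\epsilon P,\qquad \|n-\tilde n\|_{5/3}\le\epsilon X^{3/5}+C_\epsilon P^{3/5}.\tag{S5}$$

*Proof.* We may assume $P<\infty$. Let $G_k$ be the Dirichlet Green function of $-\nabla_A^2+k^2$ in $Q$. The diamagnetic inequality gives

$$|G_k(x,y)|\le\frac{e^{-k|x-y|}}{4\pi|x-y|}.\tag{S6}$$

We subtract the singularity separately for each $y$, on a length scale set by the local pairing field. For $M\ge1$, put

$$k(y)^2=M|\Delta(y)|,\qquad S(x,y)=\Delta(y)\,G_{k(y)}(x,y),\qquad\tilde\kappa=\kappa-S,$$

with $S(\cdot,y)=0$ where $\Delta(y)=0$. The kernel $\tilde\kappa$ need not be symmetric, and no derivative of $\Delta$ will appear.

*Kinetic energy.* Applying Green's formula outside a small ball around $y$ gives the usual decomposition of the point-interaction form [14]:

$$q_y+k^2\|\kappa_y\|^2=\|\nabla_A\tilde\kappa_y\|^2+k^2\|\tilde\kappa_y\|^2+\Gamma(y)|\Delta(y)|^2,$$

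$$\Gamma(y)=\lim_{x\to y}\Big[\frac1{4\pi|x-y|}-\mathrm{Re}\,G_k(x,y)\Big].$$

By (S6), $\Gamma\ge0$ and $\|S_y\|^2\le|\Delta(y)|^2/(8\pi k)$. The symmetry of $\kappa$ gives $\|\kappa_y\|^2=(\kappa\kappa^\dagger)(y,y)\le n(y)/2$. Therefore

$$\|\nabla_A\tilde\kappa_y\|^2\le q_y+2k^2\|\kappa_y\|\,\|S_y\|\le q_y+M^{3/4}|\Delta(y)|^{7/4}n(y)^{1/2}.$$

Define $\rho'=\rho-\kappa\kappa^\dagger+\tilde\kappa\tilde\kappa^\dagger\ge0$. Integrating over $y$ and using Hölder's inequality,

$$\mathrm{Tr}(-\nabla_A^2)\rho'\le T_A+M^{3/4}P^{7/10}X^{3/10}.\tag{S7}$$

*Pauli principle.* Let $\mathcal M$ be the Hardy-Littlewood maximal operator. It is bounded on $L^p$ for $p>1$, and it dominates convolution with any nonnegative radially decreasing kernel of unit integral [16]. The right side of (S6) has integral $k^{-2}$, so

$$|(S^\dagger g)(y)|\le\frac{|\Delta(y)|}{k(y)^2}\,\mathcal Mg(y)=\frac{\mathcal Mg(y)}{M}.$$

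Hence $\|S\|\le C/M$.

The row operator $Y=\big((\rho-\kappa\kappa^\dagger)^{1/2},\ \kappa\big)$ satisfies $YY^\dagger=\rho\le1$. With $Y'=Y-(0,S)$ we have $\rho'=Y'Y'^\dagger\le(1+C/M)^2$. We may therefore take

$$\tilde\rho=(1+C/M)^{-2}\rho'.$$

*Density.* Let $n'$ be the density of $\rho'$, and let $n_S(x)=2\int|S(x,y)|^2dy$. The triangle inequality applied to $Y'=Y-(0,S)$ gives $|\sqrt{n'}-\sqrt n|\le\sqrt{n_S}$.

For $g\ge0$, applying the maximal bound to the square of (S6) gives

$$\int g\,n_S\le\int\frac{|\Delta|^2}{4\pi k}\,\mathcal Mg\le CM^{-1/2}P^{3/5}\|g\|_{5/2}.$$

By duality, $\|n_S\|_{5/3}\le CP^{3/5}$. Consequently

$$\|n-\tilde n\|_{5/3}\le\frac CMX^{3/5}+CX^{3/10}P^{3/10}+CP^{3/5}.$$

Choose $M$ to be a sufficiently large multiple of $1/\epsilon$. Young's inequality, applied here and in (S7), gives (S5). ∎

We need two kinetic energy bounds for $\tilde\rho$.

*Lieb-Thirring bound.* Read and Schulz [12] proved, for nonnegative operator-valued potentials $\mathcal U$,

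$$\mathrm{Tr}(-\partial_z^2-\mathcal U)_-\le\frac4{3\sqrt3\,\pi}\int\mathrm{tr}\,\mathcal U^{3/2}\,dz.$$

Our $A$ has no $z$ component and is independent of $z$. For a potential $U\ge0$, we may thus take $\mathcal U(z)=(-\nabla_{A,\perp}^2-U(\cdot,z))_-$. Laptev and Weidl [13] proved that the $3/2$ moment of the negative eigenvalues of a magnetic Schrödinger operator is at most its semiclassical value.

Combining the two results bounds $\mathrm{Tr}(-\nabla_A^2-U)_-$ by $2/\sqrt3$ times its semiclassical value. The dual statement, for two spin states, is

$$\tilde T\ge(3/4)^{1/3}C_F\tilde X,\qquad\tilde X=\int\tilde n^{5/3}.\tag{S8}$$

*Semiclassical bound.* Let $W\ge0$ be convex on $\mathbb R^3$, and let $0<x\le1$. We use the coherent-state method [17].

Let $g$ be the normalized Dirichlet ground state of a ball of radius $\ell$, and set $\phi_{pq}(y)=g(y-q)e^{i(p+A(q))\cdot y}$. The occupations $m(p,q)=\langle\phi_{pq},\tilde\rho\,\phi_{pq}\rangle$ lie in $[0,1]$. They vanish unless $q$ lies in the $\ell$-neighborhood $Q_\ell$ of $Q$. Since $g$ is even and $A$ is linear,

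$$\int p^2m\,\frac{dp\,dq}{(2\pi)^3}=\tilde T+e_\ell\,\mathrm{Tr}\tilde\rho,\qquad e_\ell=\int\big(|\nabla g|^2+A^2g^2\big)\le\frac{\pi^2}{\ell^2}+\Omega^2\ell^2.$$

Convexity gives $W*g^2\ge W$. Minimizing pointwise over $m\in[0,1]$ then yields

$$x\tilde T-\int W\tilde n\ \ge\ -\frac{2^{5/2}}{15\pi^2}\,x^{-3/2}\int_{Q_\ell}\big(W+e_\ell/2\big)^{5/2}.\tag{S9}$$

We choose $\ell=(R/v_F)^{1/2}$. Then $\ell/R\to0$ and $e_\ell/\varepsilon_F\to0$ as $N\to\infty$.

**Proof of Theorem 1.** Let $\mu$ maximize (2) at $x=\xi_*$, and put $W=(\mu\varepsilon_F+\Omega^2r^2/2)_+$. This function is convex, and

$$\frac{2^{5/2}}{15\pi^2}\,\xi_*^{-3/2}\int_QW^{5/2}=\tfrac25\xi_*\,N\varepsilon_FI.\tag{S10}$$

Dropping the nonnegative terms containing $V$ and $\gamma$ from (S3) gives

$$K\ge\mu N\varepsilon_F+T_A-|\beta|C_FX-\int Wn.$$

For small $\epsilon$, the second inequality in (S5) and Hölder's and Young's inequalities give

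$$X\le(1+C\epsilon)\tilde X+C_\epsilon P,\qquad\int W(n-\tilde n)\le C\epsilon\int_QW^{5/2}+\epsilon X+C_\epsilon P.$$

Insert these and the first inequality in (S5). Then use (S8) to bound every multiple of $\tilde X$ by a multiple of $\tilde T$. The result is

$$K\ge\mu N\varepsilon_F+(\xi_*-C\epsilon)\tilde T-\int W\tilde n-C\epsilon\int_QW^{5/2}-C_\epsilon P.$$

Apply (S9) with $x=\xi_*-C\epsilon$, and use (S10) and $F(\xi_*,u)=\mu-\frac25\xi_*I$. This gives

$$K\ge N\varepsilon_F\big[F(\xi_*,u)-C\epsilon I-o(1)\big]-C_\epsilon P,$$

where $o(1)$ does not depend on the state.

Take $\epsilon$ small enough that $C\epsilon\le\delta/4$, and $N$ large enough that $o(1)\le\delta/4$. Since $I\ge1$, (3) implies $P\ge\delta N\varepsilon_FI/(2C_\epsilon)$. Persistence in time follows from (S4). ∎

## The stirring protocols

We first estimate the threshold. The variable $s$ is uniformly distributed on $[s_0,1]$, where $s_0=R_0^2/R^2$. Put $y=u^2(1-s_0)$, and suppose that $y\le2\xi_*$.

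Choose $\mu=\xi_*-u^2\langle s\rangle$ in (2). For $|\zeta|\le1$, Taylor's theorem gives

$$(1+\zeta)^{5/2}+(1-\zeta)^{5/2}\le2+\tfrac{15}4\zeta^2,$$

because the fourth derivative is negative. Apply this with $\zeta=u^2(s-\langle s\rangle)/\xi_*$, for which $\langle\zeta^2\rangle=y^2/(12\xi_*^2)$. We obtain

$$F(\xi_*,u)\ge\tfrac35\xi_*-u^2s_0-\frac y2-\frac{y^2}{16\,\xi_*}.\tag{S11}$$

### *Abrupt start*

**Proof of Theorem 2.** The state does not change when the rotation starts. Since $L=0$, we have $K\le\frac35\xi_0N\varepsilon_F$. Condition (5) implies $u^2\le2\xi_*$, so (S11) applies with $s_0=0$. It gives (3) for some $\delta>0$. ∎

At $u=0.42$ the left side of (5) is below $0.092$, and the right side exceeds $0.094$. The constant of [12] is essential here: with the previous Lieb-Thirring factor $1.44655$ in place of $2/\sqrt3$, the argument would reach only $u\approx0.32$.

If the stirrer is instead turned on gradually, as in [2], and (7) holds during its insertion, then (S4) and Hölder's inequality bound the added energy by $\Lambda^{3/5}N\langle V^{5/2}\rangle^{2/5}$. For a rod of height of order $\varepsilon_F$ and vanishing volume fraction this is $o(N\varepsilon_F)$, so the same range of speeds is covered.

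### *Imprinted circulation*

**Proof of Theorem 3.** The identity $\xi_*\nu^{5/3}=(\mu+u^2s)\nu$ gives

$$F(\xi_*,u)=\tfrac35\xi_*I-u^2\langle s\nu\rangle.$$

Remove the sectors containing the stirrer. Divide the rest into $J$ coaxial shells of thickness $R/J$, with inner radii $r_i$. In each shell place the number of particles that the profile $n_0\nu$ assigns to the corresponding complete shell, in a current-free state with energy coefficient $\xi+o(1)$.

The supports are disjoint, so the energies add. By Jensen's inequality their sum is at most

$$\tfrac35(\xi_f+o(1))\,I\,N\varepsilon_F,\qquad\xi_f=\xi(1-f)^{-2/3}<\xi_*.$$

Imprint the single-particle phase $e^{il_i\theta}$ on shell $i$, where $l_i$ is the integer nearest to $\Omega r_i^2$. The innermost shell has $l_i=0$. By (S3), the rotating-frame energy of shell $i$ is its energy at rest plus

$$\tfrac12\int n\big[(l_i/r-\Omega r)^2-\Omega^2r^2\big].$$

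On each shell $|l_i/r-\Omega r|\le2\Omega R/J+J/(2R)$, and $s$ varies by at most $2/J$. Therefore

$$\frac K{N\varepsilon_F}\le F(\xi_*,u)-\tfrac35(\xi_*-\xi_f)I+O(u^2/J)+o(1).$$

Take $J$ large and then $N$ large, so that the errors total less than $\frac15(\xi_*-\xi_f)$. Then (3) holds with $\delta=\frac15(\xi_*-\xi_f)$, even after $K$ is increased by $\delta N\varepsilon_F$. This $\delta$ is independent of $u$.

To obtain (6), let $w_1=\mu+u^2$. When $w_1\le u^2$, the condition $\langle\nu\rangle=1$ gives $w_1=(5u^2/2)^{2/5}\xi_*^{3/5}$, and integration gives $I=5w_1/(7\xi_*)$. The requirement $w_1\le u^2$ is the stated range of $u$. ∎

Repeat this construction with $f=0$, free Fermi seas in the shells, and the profile optimal for $x=1+\beta$. It produces states with $\Delta=0$ and $K/(N\varepsilon_F)$ at most $F(1+\beta,u)$, up to an arbitrarily small error. This proves the sharpness statement following Theorem 1.

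### *Spin-up by a paddle*

**Proof of Theorem 4.** Because the paddle cuts the ring, $\varphi=RR_0\theta$ with $0<\theta<2\pi$ is single-valued. Decompose

$$\hat z\times x=\nabla\varphi+a,\qquad a=(r-RR_0/r)\,e_\theta,\qquad|a|\le d.$$

The continuity equation gives $\int j_A\cdot\nabla\varphi=\dot\Phi$, where $\Phi=\int n\varphi$ lies between $0$ and $2\pi R^2N$. The work associated with the large gradient part of the velocity is therefore a total derivative.

Define $h=\big(K+\tfrac12\Omega(t)^2R_0^2N\big)/(N\varepsilon_F)$. During the ramp, (S2)–(S4) give

$$N\varepsilon_F\dot h=-\dot\Omega\int j_A\cdot a-\dot\Omega\dot\Phi-\Omega\dot\Omega\int n(r^2-R_0^2)\ \le\ \dot\Omega\,d\,(2NT_A)^{1/2}-\dot\Omega\dot\Phi.$$

Set

$$\eta=d/R,\qquad w=\tfrac35|\beta|\Lambda,\qquad\vartheta=\frac{4\pi uR}{v_F\tau},$$

and let $u$ and $y$ denote their final values. Equations (1), (7) and (S3) imply $T_A\le N\varepsilon_F(h+y+w)$. When $\beta=0$, this holds with $w=0$ and without (7).

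Since $\dot\Omega$ is constant, the term $-\dot\Omega\dot\Phi$ contributes at most $\vartheta$ to $h$. Hence

$$h(t)\le h_0+\vartheta+\frac{2d}{v_F}\int_0^t\dot\Omega\,(h+y+w)^{1/2}\,dt',\qquad h_0\le\tfrac35\xi+o(1).$$

Let $Z(t)$ be the right side of the first inequality plus $y+w$. Then $\frac d{dt}\sqrt Z\le d\,\dot\Omega/v_F$, so

$$\sqrt{h(\tau)+y+w}\le\sqrt{h_0+\vartheta+y+w}+\eta u.\tag{S12}$$

At the end of the ramp, $K/(N\varepsilon_F)=h(\tau)-u^2s_0$. Comparing with (S11), we see that (3) holds for some $\delta>0$ and large $N$ whenever

$$\vartheta+\frac y2+\frac{y^2}{16\,\xi_*}+2\eta u\sqrt{\tfrac35\xi+\vartheta+y+w}+\eta^2u^2<\tfrac35(\xi_*-\xi).\tag{S13}$$

The hypotheses give $y\le2\eta u^2\le2c_1$, $\eta u\le c_1$ and $\vartheta\le4\pi/c_2$. Thus (S13) holds for every $u\ge1$ once $c_1$ is small and $c_2$ is large, and Theorem 1 applies.

For $\Lambda=2$, $c_1=1/40$ and $c_2=400\pi$, we have $y\le0.05$, $\eta u\le0.025$, $\vartheta\le0.01$ and $w\le0.483$. The left side of (S13) is then below $0.081$, while the right side exceeds $0.094$.

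With these constants the right side of (S12) is below $0.92$ for large $N$. Equations (S2) and (S3) then give, at $t=\tau$,

$$\frac{L}{NRv_F}\ge us_0-0.92\ge u-1,$$

where we used $us_0=u-y/u\ge u-0.05$. After the paddle is removed, both $L$ and $K$ are conserved. ∎
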